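\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Generic Lagrangian Poincar\'e recurrence]{Generic Poincar\'e recurrence of Lagrangian and Legendrian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generic form of the Lagrangian Poincar\'e recurrence conjecture, in the $C^\infty$ topology and in all dimensions. We first show that, under any Hamiltonian diffeomorphism, a generic Lagrangian submanifold which returns to itself once returns infinitely often. This proves the generic conjecture for all maps whose Hofer norm is less than the displacement energy. We then prove it for the time $t$ maps of any autonomous Hamiltonian, with countably many exceptional $t$. We show by an example that neither the genericity nor the exceptional times can be removed. We also show that, for any contact form on the standard contact sphere, a generic Legendrian submanifold has arbitrarily long Reeb chords. For an arbitrary Hamiltonian diffeomorphism the generic conjecture remains open.
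\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Recurrence of Lagrangian submanifolds has been a recurring theme in Hamiltonian dynamics since Ginzburg and Viterbo proposed their Lagrangian Poincar\'e recurrence conjecture (see Conjecture 4.1 of \cite{GG2}). It predicted that for a compactly supported Hamiltonian diffeomorphism $\phi$ and a closed Lagrangian submanifold $L$,
\begin{equation}\label{eq:rec}
\phi^n(L)\cap L\neq\emptyset\quad\text{for infinitely many } n\geq 1 .
\end{equation}
Ginzburg and G\"urel \cite{GG1} proved this for pseudo-rotations of $\mathbb{CP}^d$ and a large class of Lagrangians. Polterovich and Shelukhin \cite{PS} proved it for all $\phi$ and certain tori in a non-monotone $S^2\times S^2$. The conjecture is now known to be false. Bro\'ci\'c and Shelukhin \cite{BS} found counterexamples in every symplectic manifold of dimension at least six, and Schmitz \cite{Sc} found some in dimension four.

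These counterexamples are built from very special tori. It is therefore natural to ask whether \eqref{eq:rec} holds for $C^\infty$-generic pairs $(\phi,L)$. In this paper we answer this question affirmatively for two classes of maps, in every dimension and for every Hamiltonian isotopy class of closed Lagrangian submanifolds. The first class consists of the maps of small Hofer norm, and the second consists of the autonomous maps.

The main observation is that one should move the Lagrangian and leave the orbit alone. In a closing lemma the map is perturbed, and a long orbit feels the perturbation each time it crosses the support. This is the source of the well-known difficulties in the $C^\infty$ topology, see \cite{He}. In our problem, if an orbit segment starts and ends near two {\em different} points of $L$, then a $C^\infty$-small deformation of $L$ contains both ends, however long the segment is. Symplectic topology provides one short segment with both ends on $L$, and preservation of volume provides arbitrarily long segments with nearly the same ends. Apart from the quoted existence results for the short segment, the proofs are elementary.

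We now describe the results. Let $\CL$ be a Hamiltonian isotopy class of closed Lagrangian submanifolds. We call $L$ {\em recurrent} under $\phi$ if \eqref{eq:rec} holds.
\begin{enumerate}
\item For any $\phi$, a generic $L\in\CL$ is either disjoint from all of its iterates or recurrent (Theorem \ref{thm:law}). Moreover, suppose that arbitrarily $C^1$-small deformations of $L$, not necessarily Lagrangian, meet one of their iterates. Then arbitrarily $C^\infty$-small Hamiltonian deformations of $L$ are recurrent (Theorem \ref{thm:dich}).
\item If some iterate of $\phi$ has Hofer norm less than the displacement energy of $\CL$, then a generic $L\in \CL$ is recurrent (Theorem \ref{thm:hofer}).
\item If $\phi^t$ is an autonomous Hamiltonian flow, then for all $t$ outside a countable set, a generic $L\in\CL$ is recurrent under $\phi^t$. For almost every $t$, the return times can be found in any prescribed infinite set (Theorem \ref{thm:aut}). There is a similar result for maps with a first integral (Theorem \ref{thm:integral}).
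\end{enumerate}
In (2) and (3) one may instead fix $L$ and take the Hamiltonian to be generic (Theorem \ref{thm:fixed}).

The method also applies to Legendrian submanifolds. Mohnke \cite{Mo} proved that a closed Legendrian submanifold of the standard contact sphere has a Reeb chord for every contact form. We deduce in section \ref{sec:reeb} that a generic one has infinitely many.

The following example, worked out in section \ref{sec:ex}, shows what can be expected. On a four-torus with an irrational symplectic form, there is an autonomous flow $\phi^t$ and a Lagrangian torus $L$ which meets $\phi^t(L)$ only for $t$ in a short interval. So $L$ is not recurrent under $\phi^t$ for any $t\neq 0$, even when $t$ is very small. For each rational $t\neq 0$, the same flow has a whole open set of Lagrangian tori which never return. Hence the exceptional times in (3) can be dense.

We stress that we do not settle the generic question for all Hamiltonian diffeomorphisms. By (1), what is missing in general is a single return. We also do not estimate the density of the return times.

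\medskip
{\bf Notation:}

Throughout, $(M,\omega)$ is a symplectic manifold of dimension $2d\geq 2$ without boundary, and $\vol$ is the measure defined by $\omega^d$. All Hamiltonians and symplectomorphisms have compact support, and $\iota_{X_H}\omega=dH$. Closed submanifolds are compact, non-empty and without boundary. We put $\N=\{1,2,\dots\}$, and for a subset $N\subset M$ we write
$$R(\phi,N)=\{n\in\N\mid \phi^n(N)\cap N\neq\emptyset\}.$$
A property is {\em generic} in a Baire space if it holds outside a meagre set, that is, outside a countable union of nowhere dense sets. We use repeatedly that the boundary of an open set is nowhere dense.

\section{Deformations of a Lagrangian submanifold through two points}

Let $\CL$ be the set of all images of a given closed Lagrangian submanifold under Hamiltonian diffeomorphisms. For $L\in\CL$, identify a neighborhood of $L$ with a neighborhood of the zero section of $\pi:T^*L\to L$ by Weinstein's theorem. For a $C^1$-small function $f$ on $L$, let $L_f$ be the graph of $df$.

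Choose a cut-off function $\rho$ which is supported in this neighborhood and equals one near $L$. For small $f$ and the appropriate sign, the time one map $g_f$ of $\pm\rho\cdot(f\circ\pi)$ satisfies
\begin{equation}\label{eq:gf}
g_f(L)=L_f,\qquad g_f\to \mathrm{id}\ \text{ in } C^\infty\ \text{ as } f\to 0 \text{ in } C^\infty .
\end{equation}
In particular $L_f\in\CL$. We give $\CL$ its usual topology, in which the maps $df\mapsto L_f$ are charts. Thus $\CL$ is locally homeomorphic to the Fr\'echet space of exact one-forms on $L$, and it is a Baire space.

\begin{lemma}\label{lem:linear}
Let $P$ be a Lagrangian subspace of $\R^d_q\times\R^d_p$. Then $P$ is transverse to $\{p=sq\}$ for all but finitely many $s\in\R$.
\end{lemma}
\begin{proof}
Write $P=\{(Av,Bv)\mid v\in\R^d\}$. Then $A^TB=B^TA$, and $A^TA+B^TB$ is positive definite. Transversality means that $\det(B-sA)\neq0$. This polynomial in $s$ does not vanish at $s=i$, because
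$$(B-iA)^*(B-iA)=A^TA+B^TB.$$
Hence it has finitely many roots.
\end{proof}

\begin{lemma}\label{lem:two}
Let $x\neq x'$ be points of $L$, and let $y_j\to x$ and $y_j'\to x'$ in $M$. Let $\theta_j$ be symplectomorphisms with $\theta_j(y_j)=y_j'$. Then there are functions $f_j\to0$ in $C^\infty(L)$ such that, for large $j$,
\begin{enumerate}
\item $L_{f_j}$ contains $y_j$ and $y_j'$,
\item $\theta_j(L_{f_j})$ is transverse to $L_{f_j}$ at $y_j'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take disjoint coordinate neighborhoods of $x$ and $x'$ in $L$. On each of them we write $q$ for the coordinates and $p$ for the dual coordinates. Let $\chi$ and $\chi'$ be cut-off functions supported in these neighborhoods and equal to one near $x$ and $x'$ respectively. For large $j$, write $y_j=(q_j,p_j)$ and $y_j'=(q_j',p_j')$. For a number $s_j\in(0,1/j)$, put
\begin{equation}\label{eq:fj}
f_j(q)=\chi(q)\langle p_j,q\rangle+\chi'(q)\Big(\langle p_j',q\rangle+\frac{s_j}{2}|q-q_j'|^2\Big).
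\end{equation}
The cut-off functions are fixed, and $p_j$, $p_j'$, $s_j$ tend to zero. Hence $f_j\to0$ in $C^\infty$. For large $j$ we have $\chi=1$ near $q_j$ and $\chi'=1$ near $q_j'$, which gives (1).

The tangent space of $L_{f_j}$ at $y_j$ is $\{dp=0\}$. Its image under $d\theta_j$ is therefore a Lagrangian subspace which does not depend on $s_j$. The tangent space of $L_{f_j}$ at $y_j'$ is $\{dp=s_j\,dq\}$. By Lemma \ref{lem:linear}, we can choose $s_j$ so that (2) holds.
\end{proof}

Note that no bound on the derivatives of $\theta_j$ is needed. In the next lemma the two points are allowed to come together.

\begin{lemma}\label{lem:c1}
Let $\beta_j$ be one-forms on $L$, not necessarily closed, with $\beta_j\to0$ in $C^1$. Let $y_j,y_j'$ be points on the graph of $\beta_j$. After passing to a subsequence, there are $f_j\to0$ in $C^\infty(L)$ with $y_j,y_j'\in L_{f_j}$.
\end{lemma}
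\begin{proof}
We may assume that $y_j\to x$ and $y_j'\to x'$ for some $x,x'\in L$. If $x\neq x'$, we use \eqref{eq:fj} with $s_j=0$.

Suppose that $x=x'$. In a convex coordinate neighborhood of $x$, write $y_j=(q_j,p_j)$ and $y_j'=(q_j+v_j,p_j+w_j)$. Since $\beta_j\to0$ in $C^1$, we have $p_j\to0$ and $|w_j|\leq\epsilon_j|v_j|$ with $\epsilon_j\to0$. Put $S_j=0$ if $v_j=0$, and otherwise put
$$S_j=\frac{w_jv_j^T+v_jw_j^T}{|v_j|^2}-\frac{\langle v_j,w_j\rangle}{|v_j|^4}\,v_jv_j^T .$$
This is a symmetric matrix with $S_jv_j=w_j$ and $\|S_j\|\leq3\epsilon_j$. With $\chi$ as before, the functions
$$f_j(q)=\chi(q)\Big(\langle p_j,q\rangle+\frac12\langle S_j(q-q_j),q-q_j\rangle\Big)$$
have the required properties for large $j$.
\end{proof}

\section{From one return to infinitely many}

In this section, $\phi$ is an arbitrary compactly supported symplectomorphism.

\subsection{Linked pairs of points}

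\begin{definition}
Let $A\subset\N$ be infinite. A pair $(x,x')$ of points of $M$ is {\em linked along $A$} if, for all neighborhoods $U$ of $x$ and $U'$ of $x'$, we have $\phi^n(U)\cap U'\neq\emptyset$ for infinitely many $n\in A$. If $A=\N$, we simply say that the pair is {\em linked}.
\end{definition}

For $k\in\N$, let $\CO_k(A)$ be the set of those $L\in\CL$ for which $\phi^n(L)$ and $L$ have a transverse intersection point for some $n\in A$ with $n\geq k$. A transverse intersection point persists under $C^1$-small perturbations, so $\CO_k(A)$ is open.

\begin{prop}\label{prop:key}
Suppose that $L\in\CL$ contains two distinct points which are linked along $A$. Then $L$ lies in the closure of $\CO_k(A)$ for every $k$. The set of all such $L$ for which $R(\phi,L)\cap A$ is finite is meagre.
\end{prop}
\begin{proof}
Let $(x,x')$ be the pair. By definition there are $y_j\to x$ and $n_j\in A$ with $n_j\geq k$, such that $\phi^{n_j}(y_j)\to x'$. Lemma \ref{lem:two} with $\theta_j=\phi^{n_j}$ gives elements $L_{f_j}$ of $\CO_k(A)$ which converge to $L$.

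If in addition $R(\phi,L)\cap A$ is finite, then $L\notin\CO_k(A)$ for some $k$. Hence $L$ belongs to the meagre set $\bigcup_k\partial\CO_k(A)$.
\end{proof}

\begin{lemma}\label{lem:poincare}
For $x\in M$ and $m\in\N$, the pair $(x,\phi^m(x))$ is linked.
\end{lemma}
\begin{proof}
Given $U$ and $U'$, choose a relatively compact open neighborhood $V$ of $x$ in $U\cap\phi^{-m}(U')$. The union of $\overline V$ with the support of $\phi$ is invariant and has finite volume. By Poincar\'e's recurrence theorem, $\phi^l(V)\cap V\neq\emptyset$ for infinitely many $l\in\N$. For these $l$ we have $\phi^{l+m}(U)\cap U'\neq\emptyset$.
\end{proof}

\subsection{Two alternatives}

\begin{theorem}\label{thm:law}
For a generic $L\in\CL$, the set $R(\phi,L)$ is either empty or infinite.
\end{theorem}
\begin{proof}
Suppose that $R(\phi,L)$ is finite and non-empty. Take $x\in L$ and $m\in\N$ with $\phi^m(x)\in L$. We have $\phi^m(x)\neq x$, since otherwise all multiples of $m$ would lie in $R(\phi,L)$. By Lemma \ref{lem:poincare}, $L$ contains a linked pair of distinct points. By Proposition \ref{prop:key}, the set of such $L$ is meagre.
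\end{proof}

\begin{theorem}\label{thm:dich}
For every $L\in\CL$, exactly one of the following holds.
\begin{enumerate}
\item $R(\phi,N)=\emptyset$ for every submanifold $N$ which is sufficiently $C^1$-close to $L$.
\item $L$ is a limit in $\CL$ of Lagrangian submanifolds which are recurrent under $\phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly the two cases exclude each other. Suppose that (1) fails. Then there are one-forms $\beta_j\to0$ in $C^1$ whose graphs contain points $y_j$ and $\phi^{n_j}(y_j)$, with $n_j\in\N$. By Lemma \ref{lem:c1}, $L$ is a limit of elements $L'\in\CL$ with $R(\phi,L')\neq\emptyset$. It suffices to prove (2) for each such $L'$, and we may assume that $L'$ is not itself recurrent.

As in the previous proof, $L'$ contains a linked pair of distinct points. So it lies in the closure of the open set $\CO_1(\N)$. Every element of this open set has a return. By Theorem \ref{thm:law} and the Baire property, the recurrent ones are dense in it.
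\end{proof}

\begin{remark}
Condition (1) of Theorem \ref{thm:dich} does not refer to the periods of $\omega$. For instance, if $L$ is a $C^1$-limit of rational Lagrangian submanifolds each of which has a return, then (2) holds in the Hamiltonian isotopy class of $L$ itself, whether this class is rational or not.
\end{remark}

\subsection{Maps of small Hofer norm}

The Hofer norm $\|\phi\|$ of a Hamiltonian diffeomorphism is the infimum of
$$\ell(H)=\int_0^1\big(\max H_t-\min H_t\big)\,dt$$
over all $H$ generating $\phi$. The displacement energy of $L$ is
$$e(L)=\inf\{\|\phi\|\mid\phi(L)\cap L=\emptyset\}\in[0,\infty].$$
As the norm is invariant under conjugation, $e$ is constant on $\CL$, and we denote its value by $e(\CL)$. By a theorem of Chekanov \cite{Ch}, $e(L)>0$ for every closed Lagrangian submanifold of a geometrically bounded symplectic manifold. This includes all closed manifolds and $\R^{2d}$.

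\begin{theorem}\label{thm:hofer}
Let $\phi$ be a Hamiltonian diffeomorphism with $\|\phi^m\|<e(\CL)$ for some $m\in\N$. Then a generic $L\in\CL$ is recurrent under $\phi$.
\end{theorem}
\begin{proof}
We have $m\in R(\phi,L)$ for every $L\in\CL$, and Theorem \ref{thm:law} applies.
\end{proof}

In particular, suppose that $M$ is geometrically bounded and $\inf_m\|\phi^m\|$ is finite. Then generic recurrence holds in every class whose displacement energy exceeds this infimum, and in all classes if the infimum is zero.

\section{Autonomous flows and first integrals}\label{sec:flow}

We now drop the assumption on the Hofer norm. The time $t$ map of a flow can move $L$ far away, but the flow itself gives a return at every small time $s$. We transfer this return to the multiples of $t$.

Let $F$ be a smooth function with Hamiltonian flow $\psi^s$. Let $\phi$ be a symplectomorphism with $F\circ\phi=F$, so that $\phi$ commutes with the flow. We put
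$$\phi_t=\phi\circ\psi^t .$$
Let $\CL_F\subset\CL$ be the open set of those $L$ which contain no critical point of $F:M\to\R$.

\begin{lemma}\label{lem:short}
Every $L\in\CL_F$ contains two distinct points of the form $x$ and $\psi^s(x)$.
\end{lemma}
\begin{proof}
For small $s$, the submanifold $\psi^s(L)$ is the graph of a one-form $\beta_s$ on $L$. We have $\beta_0=0$ and $\frac{d}{ds}\beta_s=\pm d(F\circ\beta_s)$, where $\beta_s$ is regarded as a map $L\to M$. Thus $\beta_s$ is exact, and it has a zero because $L$ is closed. This gives $x\in L$ with $\psi^s(x)\in L$.

The vector field $X_F$ has no zero on the compact set $L$. Hence $\psi^s$ has no fixed point on $L$ for small $s>0$.
\end{proof}

\begin{prop}\label{prop:linked}
\begin{enumerate}
\item There is a countable set $E\subset\R$ such that, for $t\notin E$, every pair $(x,\psi^s(x))$ is linked for the map $\phi_t$.
\item Let $A\subset\N$ be infinite. For almost every $t$, every pair $(x,\psi^s(x))$ is linked along $A$ for the map $\psi^t$.
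\end{enumerate}
\end{prop}
\begin{proof}
On the separable Hilbert space $L^2(M,\vol)$, consider the commuting unitary operators $Wf=f\circ\phi^{-1}$ and $U_sf=f\circ\psi^{-s}$. The group $U_s$ is strongly continuous. Let $E$ be the countable set given by Lemma \ref{lem:spec} (1).

Fix $t\notin E$, and let $P$ be the orthogonal projection onto the vectors fixed by $WU_t$. By the choice of $E$, we have $U_sP=P$ for all $s$. Given neighborhoods $U$ of $x$ and $U'$ of $\psi^s(x)$, choose a relatively compact open neighborhood $V$ of $x$ in $U\cap\psi^{-s}(U')$. By the mean ergodic theorem,
\begin{equation}\label{eq:mean}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\vol\big(\phi_t^n(V)\cap\psi^s(V)\big)=\langle P1_V,U_s1_V\rangle=\|P1_V\|^2 .
\end{equation}

Let $K$ be the union of $\overline V$ with the supports of $\phi$ and $F$. It is a compact invariant set, so
$$\langle P1_V,1_K\rangle=\langle 1_V,1_K\rangle=\vol(V)>0.$$
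Hence the limit \eqref{eq:mean} is positive. It follows that $\phi_t^n(U)$ meets $U'$ for infinitely many $n$, which proves (1).

For (2), take $\phi=\mathrm{id}$ and let $P$ be the projection onto the vectors fixed by all $U_s$. We average over the first $N$ elements of $A$ in \eqref{eq:mean}, and use Lemma \ref{lem:spec} (2) in place of the mean ergodic theorem. The rest of the argument is unchanged.
\end{proof}

\begin{theorem}\label{thm:integral}
For all $t$ outside a countable set, which depends only on $\phi$ and $F$, the following holds. In every Hamiltonian isotopy class $\CL$, a generic $L\in\CL_F$ is recurrent under $\phi\circ\psi^t$.
\end{theorem}
\begin{proof}
Let $t\notin E$. By Lemma \ref{lem:short} and Proposition \ref{prop:linked} (1), every $L\in\CL_F$ contains a pair of distinct points which is linked for $\phi_t$. Now apply Proposition \ref{prop:key}.
\end{proof}

\begin{theorem}\label{thm:aut}
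Let $\phi^t$ be the flow of an autonomous Hamiltonian $H$.
\begin{enumerate}
\item There is a countable set $E\subset\R$, depending only on $H$, such that for $t\notin E$ a generic element of every class $\CL$ is recurrent under $\phi^t$.
\item Let $A\subset\N$ be infinite. For almost every $t$, a generic element $L$ of every class $\CL$ satisfies $\phi^{nt}(L)\cap L\neq\emptyset$ for infinitely many $n\in A$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $L\notin\CL_H$, then $L$ contains a fixed point of the flow, and $R(\phi^t,L)=\N$ for all $t$. So we only need to consider $\CL_H$. There, (1) is Theorem \ref{thm:integral} with $\phi=\mathrm{id}$ and $F=H$. Similarly, (2) follows from Lemma \ref{lem:short}, Proposition \ref{prop:linked} (2) and Proposition \ref{prop:key}.
\end{proof}

\section{Generic Hamiltonians for a fixed Lagrangian submanifold}

Fix a closed Lagrangian submanifold $L$, and a compact set $K\subset M$ containing $L$ in its interior. If $M$ is closed we may take $K=M$. Let $\CH$ be the Fr\'echet space of smooth functions on $[0,1]\times M$ supported in $[0,1]\times K$. We denote by $\phi_H$ the time one map of $H\in\CH$. Consider the two Baire spaces
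$$\CH_{small}=\{H\in\CH\mid\ell(H)<e(L)\},\qquad \CH_{aut}=\{H\in\CH\mid \partial_tH=0\}.$$

\begin{theorem}\label{thm:fixed}
$L$ is recurrent under $\phi_H$ for a generic $H\in\CH_{small}$, and also for a generic $H\in\CH_{aut}$.
\end{theorem}
\begin{proof}
Let $\CH'$ be either of the two spaces. Let $\CO_k'\subset\CH'$ be the open set of those $H$ for which $\phi_H^n(L)$ and $L$ have a transverse intersection point for some $n\geq k$.

We claim that $H\in\CH'$ lies in the closure of each $\CO_k'$, provided that $L$ contains a pair of distinct points linked for $\phi_H$. Indeed, the proof of Proposition \ref{prop:key} gives $f_j\to0$ and $n_j\geq k$ such that $\phi_H^{n_j}(L_{f_j})$ and $L_{f_j}$ have a transverse intersection point. Let $g_j=g_{f_j}$ be as in \eqref{eq:gf}, with $\rho$ supported in the interior of $K$. Then $H\circ g_j$ lies in $\CH'$, converges to $H$, and generates $g_j^{-1}\phi_Hg_j$. Since $g_j(L)=L_{f_j}$, it belongs to $\CO_k'$. This proves the claim.

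Now suppose that $L$ is not recurrent under $\phi_H$. Then $H\notin\CO_k'$ for some $k$. It suffices to show that $H$ lies in the closure of this $\CO_k'$, for then all such $H$ lie in the meagre set $\bigcup_k\partial\CO_k'$.

If $H\in\CH_{small}$, there is $x\in L$ with $\phi_H(x)\in L$. This point is not fixed, as $L$ is not recurrent. By Lemma \ref{lem:poincare}, the claim applies to $H$.

If $H\in\CH_{aut}$, then $L$ contains no critical point of $H$, again because $L$ is not recurrent. By Lemma \ref{lem:short} and Proposition \ref{prop:linked} (1), the claim applies to $tH$ for all $t$ outside a countable set. We conclude by letting $t$ tend to $1$.
\end{proof}

\section{Reeb chords of Legendrian submanifolds}\label{sec:reeb}

Let $Y$ be a closed manifold of dimension $2d+1\geq3$ with a contact form $\alpha$. We denote the Reeb flow by $\varphi^T$, and put $\xi=\ker\alpha$. A neighborhood of a closed Legendrian submanifold $\Lambda$ is contactomorphic to a neighborhood of the zero section of $J^1\Lambda$. The $C^\infty$-nearby Legendrians are the graphs $\Lambda_f$ of the one-jets of small functions $f$. Hence a Legendrian isotopy class is a Baire space in the $C^\infty$ topology.

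A {\em chord} of $\Lambda$ of length $T>0$ is an orbit segment from a point $x\in\Lambda$ to a point $x'=\varphi^T(x)\in\Lambda$. It is {\em transverse} if $d\varphi^T(T_x\Lambda)$ is transverse to $T_{x'}\Lambda$ in $\xi_{x'}$. In this case the map $\Lambda\times\R\to Y$ given by the flow is transverse to $\Lambda$ at $(x,T)$. So a transverse chord persists, with nearly the same length, under small perturbations of $\Lambda$.

\begin{theorem}\label{thm:reeb}
In every isotopy class, a generic closed Legendrian submanifold either has no chord or has chords of arbitrarily large length.
\end{theorem}
\begin{proof}
Let $\CO_k''$ be the open set of Legendrians which have a transverse chord of length greater than $k$. Suppose that $\Lambda$ has a chord of length $T$ from $x$ to $x'$, and that the lengths of all its chords are bounded. Then $x\neq x'$, since a closed orbit could be iterated. Also $\Lambda\notin\CO_k''$ for some $k$. We show that $\Lambda\in\partial\CO_k''$, which proves the theorem.

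The flow preserves the finite volume $\alpha\wedge(d\alpha)^d$. By the argument of Lemma \ref{lem:poincare} applied to $\varphi^T$, there are $y_j\to x$ and $T_j>k$ with $y_j'=\varphi^{T_j}(y_j)\to x'$. In jet coordinates, write $y_j=(q_j,p_j,z_j)$ and $y_j'=(q_j',p_j',z_j')$. We replace \eqref{eq:fj} by
$$f_j=\chi\cdot\big(z_j+\langle p_j,q-q_j\rangle\big)+\chi'\cdot\Big(z_j'+\langle p_j',q-q_j'\rangle+\frac{s_j}2|q-q_j'|^2\Big),$$
where $s_j\in(0,1/j)$. Then $f_j\to0$ in $C^\infty$, and $\Lambda_{f_j}$ contains $y_j$ and $y_j'$ for large $j$.

The projection to the coordinates $(q,p)$ identifies $\xi_{y_j'}$ with $\R^{2d}$, and it is conformally symplectic. It takes $d\varphi^{T_j}(T_{y_j}\Lambda_{f_j})$ to a Lagrangian subspace independent of $s_j$, and it takes $T_{y_j'}\Lambda_{f_j}$ to $\{dp=s_j\,dq\}$. By Lemma \ref{lem:linear}, we can choose $s_j$ so that $\Lambda_{f_j}\in\CO_k''$.
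\end{proof}

Every closed Legendrian submanifold has a chord in the following two cases: if $(Y,\xi)$ is the standard contact sphere, by Mohnke \cite{Mo}, and if $\dim Y=3$, by Hutchings and Taubes \cite{HT}. Both results hold for all contact forms defining $\xi$.

\begin{corollary}
Let $\alpha$ be any contact form for the standard contact structure on $S^{2d+1}$, or any contact form on a closed three-manifold. Then, in every isotopy class, a generic closed Legendrian submanifold has chords of arbitrarily large length.
\end{corollary}

\section{Examples}\label{sec:ex}

\subsection{An irrational four-torus}

We use a symplectic form of the kind that appears in Herman's counterexample to the smooth closing lemma \cite{He}. Let $a$ be an irrational number, and let $M=(\R/\Z)^4$ with
$$\omega=dx_1\wedge dy_1+(dx_2+a\,dx_1)\wedge dy_2 .$$
Take $H=h(y_1)$, where $h:\R/\Z\to\R$ satisfies $h'=1$ on $[-1/4,1/4]$. On the invariant region $\{|y_1|\leq1/4\}$ we have $X_H=\partial_{x_1}-a\,\partial_{x_2}$. There the flow is
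$$\phi^t(x_1,y_1,x_2,y_2)=(x_1+t,\,y_1,\,x_2-at,\,y_2).$$
For $0<r<1/4$, consider the embedded torus
$$L_r=\{(u,\,v,\,-au,\,y_2)\mid (u,v)\in\R^2,\ u^2+v^2=r^2,\ y_2\in\R/\Z\}.$$
It is Lagrangian, since both $dx_1\wedge dy_1$ and $dx_2+a\,dx_1$ vanish on it.

\begin{prop}\label{prop:ex}
\begin{enumerate}
\item $\phi^t(L_r)\cap L_r=\emptyset$ whenever $|t|>2r$.
\item Let $t$ be a non-zero rational number with denominator $b\geq 1$, and let $r<1/(2b)$. Then $R(\phi^t,N)=\emptyset$ for every submanifold $N$ which is sufficiently $C^1$-close to $L_r$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $\phi^t$ takes the point of $L_r$ with parameter $u$ to a point with parameter $u'$. Comparing the coordinates $x_1$ and $x_2$, we see that $u+t-u'$ and $a(u+t-u')$ are both integers. As $a$ is irrational, $t=u'-u$. Hence $|t|\leq2r$, which proves (1).

For (2), note that the projection $(\R/\Z)^4\to(\R/\Z)^3$ which forgets $x_2$ restricts to an embedding of $L_r$. So it is injective on $N$, if $N$ is $C^1$-close to $L_r$. We may also assume that
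$$N\subset\{|x_1|<1/(2b),\ |y_1|<1/4\}.$$
Suppose that $z$ and $\phi^{nt}(z)$ both lie in $N$, with $n\in\N$. Then $nt\in\frac1b\Z$ has distance less than $1/b$ from an integer, so $nt$ is a non-zero integer. The two points therefore have the same projection, and they coincide. This gives $a\,nt\in\Z$, a contradiction.
\end{proof}

By (1), the torus $L_r$ is not recurrent under $\phi^t$ for any $t\neq0$. Since $\|\phi^t\|\to0$ as $t\to0$, the word ``generic'' cannot be removed from Theorem \ref{thm:hofer}, nor from Theorem \ref{thm:aut}. By (2), the set $E$ in Theorem \ref{thm:aut} must contain all non-zero rational numbers. Statement (2) also shows that the first case of Theorem \ref{thm:dich} does occur. On the other hand, Theorem \ref{thm:aut} says that for all but countably many $t$, a generic Hamiltonian deformation of $L_r$ is recurrent under $\phi^t$.

\subsection{Products with a rotation}

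Let $\phi$ be any Hamiltonian diffeomorphism of a closed manifold $M$, and let $L\subset M$ be any closed Lagrangian submanifold. For example, $(\phi,L)$ may be one of the counterexamples of \cite{BS} or \cite{Sc}. Let $\psi^t$ be the rotation of $S^2$ generated by the height function $F$, and let $C\subset S^2$ be an embedded circle which misses the poles.

If $R(\phi,L)$ is finite, then $L\times C$ is not recurrent under $\phi\times\psi^t$ for any $t$. But $F$ is a first integral of $\phi\times\mathrm{id}$ on $M\times S^2$, and it has no critical point on $L\times C$. By Theorem \ref{thm:integral}, for all but countably many $t$, a generic small Hamiltonian deformation of $L\times C$ is recurrent under $\phi\times\psi^t$.

\section{Appendix: Preliminaries on unitary groups}

In this appendix we prove the lemma used in section \ref{sec:flow}. For $W=\mathrm{id}$, its first part is the argument by which Pugh and Shub \cite{PuS} show that most time $t$ maps of an ergodic flow are ergodic.

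\begin{lemma}\label{lem:spec}
Let $U_s$ be a strongly continuous one-parameter unitary group on a separable Hilbert space, and let $W$ be a unitary operator which commutes with it.
\begin{enumerate}
\item For all $t$ outside a countable set, each vector fixed by $WU_t$ is fixed by all $U_s$.
\item Let $a_1<a_2<\cdots$ be positive integers. For almost every $t$, the averages $\frac1N\sum_{j=1}^NU_{a_jt}$ converge strongly to the orthogonal projection onto the vectors fixed by all $U_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the spectral theorem, there is a projection-valued measure $\Pi$ on $S^1\times\R$ with
$$W^nU_s=\int z^ne^{is\lambda}\,d\Pi(z,\lambda).$$
By separability, there is a finite measure $\sigma$ with the same null sets as $\Pi$. The vectors fixed by $WU_t$ form the range of $\Pi(\{ze^{it\lambda}=1\})$, and those fixed by all $U_s$ form the range of $\Pi(\{\lambda=0\})$.

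For (1), we have to show that the set
$$Z_t=\{(z,\lambda)\mid ze^{it\lambda}=1,\ \lambda\neq0\}$$
is $\sigma$-null for all but countably many $t$. If $t\neq t'$, a point of $Z_t\cap Z_{t'}$ satisfies $(t-t')\lambda\in2\pi\Z$, and $z$ is determined by $\lambda$. So this intersection is countable. Hence the non-atomic part of $\sigma$ gives positive mass to $Z_t$ for only countably many $t$. Moreover, $\sigma$ has countably many atoms, and each of them lies in $Z_t$ for only countably many $t$.

For (2), we use the theorem of Weyl \cite{We} that $\frac1N\sum_{j=1}^Ne^{ia_j\tau}\to0$ for almost every $\tau\in\R$. By Fubini's theorem, for almost every $t$ the functions $\frac1N\sum_{j=1}^N e^{ia_jt\lambda}$ converge $\sigma$-almost everywhere to the indicator function of $\{\lambda=0\}$. They are bounded by one, so dominated convergence gives the result.
\end{proof}

\end{document}
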